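\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\title{Critical disorder and eigenstate size on Husimi trees with cliques of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Anderson localization threshold on Husimi trees to leading order at large degree $z$, for arbitrary clique sizes and with proofs on both sides of the transition. When every clique has $p+1$ nodes, $W_c\simeq2[z-p+\sqrt{z(z-p)}]\ln z$. This corrects the value $4(z-p)\ln z$ of Prado Bandeira and Tarzia, which omits resonances with a third node of a clique. We also solve the loop-rich regime $p/z>1/2$, previously reached only by extrapolation, where the threshold can be as low as $\ln^2z\,\ln\ln z$. In the localized phase the inverse participation ratio tends to that of an isolated clique, which exceeds $1-1/\sqrt2$. Large cliques can therefore reproduce the $\sqrt z$ threshold associated with many-body localization, but not its vanishing inverse participation ratio.
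\end{abstract}

\maketitle

\section{Introduction}

Anderson localization~\cite{And} on hierarchical graphs is a standard proxy for many-body localization (MBL), whose dynamics can be viewed as hopping on a graph of configurations~\cite{AGKL,TM}. The simplest such graph, the Bethe lattice, admits an exact recursive treatment~\cite{ACAT}. At large degree $z$ it differs from a spin chain in two ways. Its critical disorder is $W_c\simeq4z\ln z$, whereas the many-body energies at a fixed random field have a spread of order $\sqrt z$. Its localized states have an inverse participation ratio (IPR) of order one, whereas the IPR of MBL eigenstates vanishes with system size~\cite{MAL}.

Prado Bandeira and Tarzia~\cite{PT} asked whether short loops account for these differences. They studied the Husimi tree, in which each node lies in $k+1$ cliques of $p+1$ nodes, so that $z=(k+1)p$. They derived its cavity equations and, from a large-$p$ expansion at unit hopping, obtained
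\begin{equation}\label{eq:PT}
W_c\simeq4kp\ln(W_c/2).
\end{equation}
Their model requires $p/z\le1/2$. Continuing Eq.~\eqref{eq:PT} and a fitted expression for the IPR toward $p/z=1$, they argued that both differences disappear. They left open a direct treatment of that regime and an analytical theory of the IPR.

The closest rigorous results concern the loopless tree. Aizenman and Warzel~\cite{AW} gave a criterion for extended states, Bapst~\cite{Bapst} proved the $4z\ln z$ law for Lipschitz disorder densities, and Aggarwal and Lopatto~\cite{AL} established mobility edges at large degree for unbounded disorder. On certain tree-like graphs with loops, extended states are known at weak disorder~\cite{FHH,KS}. Random graphs with distance-dependent hopping are studied in Ref.~\cite{SR}, and a single isolated clique was solved in Refs.~\cite{Oss,ASW}.

Here we prove a criterion that decides the spectral type on Husimi trees with any mixture of clique sizes. It shows that the leading constant in Eq.~\eqref{eq:PT} is too small for every fixed $k$. It also gives the threshold for all $p/z<1$ without extrapolation. Finally, we obtain the limiting IPR of the localized phase with no adjustable parameter.

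\section{The model}

Fix $k\ge1$ and positive integers $p_1,\dots,p_{k+1}$. Each node belongs to exactly one clique of each type $\mu$, which has $p_\mu+1$ nodes, and the incidence graph of nodes and cliques is a tree. All nodes are equivalent and have degree $z=\sum_\mu p_\mu$, which we assume to be at least $3$. The model of Ref.~\cite{PT} is the case $p_\mu=p$, and a clique with $p_\mu=1$ is an ordinary bond. The Hamiltonian is
\begin{equation}
H=\sum_{\langle i,j\rangle}\big(|i\rangle\langle j|+|j\rangle\langle i|\big)+\sum_i\epsilon_i|i\rangle\langle i| ,
\end{equation}
with independent $\epsilon_i$ uniform on $[-W/2,W/2]$ and $W\ge3$. We consider energies in $I=[-E_0,E_0]$ and define
\begin{equation}\label{eq:par}
a_\mu=\frac{\pi p_\mu}{W},\qquad L_\mu=\ln(W+p_\mu),\qquad L=\max_\mu L_\mu,\qquad
\gamma=1+E_0+\sum_\mu\min(1,a_\mu),\qquad \delta=\frac{\gamma L\ln W}{W}.
\end{equation}
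Our small parameter is $\delta$. It requires the disorder to dominate the typical self-energy, but allows $p_\mu\gg W$. We write $\av{\cdot}$ for the disorder average, $C$ for positive absolute constants, and $o(1)$ for quantities that vanish with $\delta$ uniformly in the other parameters.

\section{Exact solution}

Choose a root $o$. The \emph{branch} of a node $i$ consists of the nodes whose shortest path to $o$ contains $i$. The \emph{type} $\nu$ of $i\ne o$ is that of the clique attaching it to the side of the root. Let $G_i$ be the diagonal element at $i$ of the resolvent $(E+\ii\eta-H)^{-1}$ of the branch, and put $y_i=1+1/G_i$. We write $l\in\mu$ for the $p_\mu$ nodes other than $i$ in the clique of type $\mu$ at $i$. The cavity equations of Ref.~\cite{PT} then read (Appendix~\ref{app:cav})
\begin{equation}\label{eq:cav}
y_i=E+\ii\eta+1-\epsilon_i-\Sigma_i,\qquad \Sigma_i=\sum_{\mu\ne\nu}\sigma_\mu,\qquad
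\sigma_\mu=\frac{X_\mu}{1-X_\mu},\qquad X_\mu=\sum_{l\in\mu}\frac1{y_l}.
\end{equation}
At the root all $k+1$ types are summed over. The rescaled imaginary part $M_i=\Imm y_i/\eta$ obeys
\begin{equation}\label{eq:M}
M_i=1+\sum_{\mu\ne\nu}\sum_{l\in\mu}|T_l|^2M_l,\qquad
T_l=\frac{1}{y_l(1-X_\mu)}=\frac1{D_ly_l-1},\qquad D_l=1-\sum_{l'\in\mu\setminus l}\frac1{y_{l'}} .
\end{equation}

The contribution of one clique to the growth of $M_i$ is measured by
\begin{equation}\label{eq:Lam}
\Lambda_\mu=\frac{4p_\mu}{W}\,\frac{L_\mu+a_\mu L_\mu^2/\pi}{1+a_\mu^2}
=\frac{4p_\mu L_\mu(W+p_\mu L_\mu)}{W^2+\pi^2p_\mu^2}.
\end{equation}
The following picture explains this expression; the proofs are in the appendices. Eliminating the other nodes of a clique leaves a bond of strength $\tau=1/D_l$ between $i$ and $l$. On a tree, such a bond contributes $(4|\tau|/W)\ln(W/|\tau|)$ to the stability eigenvalue. Here $1-D_l$ is close to a Cauchy variable of width $a_\mu$, and averaging over it produces three effects:
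\begin{enumerate}
\item The term $L_\mu$ is direct hopping. Taken alone, it gives Eq.~\eqref{eq:PT}.
\item The term $a_\mu L_\mu^2/\pi$ comes from $D_l\approx0$, where a resonance with the rest of the clique amplifies the hopping.
\item The denominator $1+a_\mu^2$ describes the shielding of a clique with $p_\mu\gtrsim W$, familiar from all-to-all hopping~\cite{Oss,CKB}.
\end{enumerate}
The expansion in Appendix D of Ref.~\cite{PT} discards terms of order $a_\mu$. They are multiplied by an extra logarithm, however, and at fixed $k$ the product $a_\mu L_\mu$ is of order one at the transition.

\subsection{The stability criterion}

Let $\lambda$ be the largest eigenvalue of the matrix $\mathcal M_{\nu\mu}=(1-\delta_{\nu\mu})\Lambda_\mu$. It is the positive root of
\begin{equation}\label{eq:lam}
\sum_{\mu=1}^{k+1}\frac{\Lambda_\mu}{\lambda+\Lambda_\mu}=1 ,
\end{equation}
since $1/(\lambda+\Lambda_\nu)$ is then a positive eigenvector. Multiplying each $\Lambda_\mu$ by a factor $1+o(1)$ changes $\lambda$ by a factor $1+o(1)$.

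\begin{theorem}\label{th:1}
For every $\varepsilon\in(0,1)$ there is $\delta_0>0$, depending only on $\varepsilon$, such that the following hold almost surely when $\delta\le\delta_0$.

(a) If $\lambda\le1-\varepsilon$, the spectrum of $H$ in $I$ is pure point.

(b) If $\lambda\ge1+\varepsilon$, the spectrum of $H$ contains $I$ and is purely absolutely continuous there.
\end{theorem}

The main input is a local limit theorem for $D_l$ with small relative error (Appendix~\ref{app:real}). Part (a) follows from a weighted version of the fractional moment method~\cite{AM}, applied directly at the critical exponent $1/2$ (Appendix~\ref{app:loc}). Part (b) follows by showing that the linearized cavity equations have no finite positive solution (Appendix~\ref{app:deloc}).

\section{The critical disorder}

In the two corollaries below, $\varepsilon\in(0,1/2)$ and $E_0$ are fixed and $z\ge z_0(\varepsilon,E_0)$. The statements are uniform in how $z$ is divided among the cliques. ``Localized'' and ``extended'' refer to the two conclusions of Theorem~\ref{th:1}.

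\begin{corollary}\label{co:1}
Let $p_\mu=p$ for all $\mu$, and set
\begin{equation}\label{eq:Wc}
W_c=2\Big[k+\sqrt{k(k+1)}\Big]p\ln z=2\Big[z-p+\sqrt{z(z-p)}\Big]\ln z .
\end{equation}
Then $I$ is localized for $W\ge(1+\varepsilon)W_c$ and extended for $\sqrt z\ln^2z\le W\le(1-\varepsilon)W_c$.
\end{corollary}

\begin{proof}
Since $\gamma\le1+E_0+\pi z/W$, we have $\delta\to0$ throughout both ranges. With $u=pL/W$, Eq.~\eqref{eq:lam} gives
\[
\lambda=k\Lambda_1=\frac{4ku(1+u)}{1+\pi^2u^2/L^2}.
\]
The number $u_c=p\ln z/W_c$ solves $4ku_c(1+u_c)=1$. The function $u$ decreases with $W$ and equals $(1+o(1))u_c/(1\pm\varepsilon)$ at $W=(1\pm\varepsilon)W_c$. Hence $\lambda\le(1+o(1))/(1+\varepsilon)$ in the upper range. In the lower range, $\lambda\ge(1+o(1))/(1-\varepsilon)$ if $u\le\sqrt L$, and $\lambda\ge L$ otherwise.
\end{proof}

The ratio of Eq.~\eqref{eq:Wc} to Eq.~\eqref{eq:PT} is asymptotically $(1+\sqrt{1+1/k})/2$. It equals $1.207\ldots$ for $k=1$ and tends to one only as $k\to\infty$. Loops do lower $W_c$ at fixed degree, as Ref.~\cite{PT} found. However, the net effect of resonant third nodes at the transition is to assist transport, in contrast with the blockade proposed there.

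For $k=1$ and $p=6$, Ref.~\cite{PT} quotes $W_c\approx103$, whereas the root of Eq.~\eqref{eq:PT} is about $92$. This deviation has the sign found here, although so small a clique cannot test an asymptotic formula.

\subsection{Loop-rich graphs}

To pass beyond $p/z=1/2$, let each node belong to one clique of $p+1$ nodes and to $q=z-p\ge1$ ordinary bonds.

\begin{corollary}\label{co:2}
For this graph, let $W_c$ be the unique root larger than $e^2$ of
\begin{equation}\label{eq:Xi}
\Xi(W)\equiv\frac{4q\ln W}{W}\,\frac{(W+2p\ln z)^2}{W^2+\pi^2p^2}=1 .
\end{equation}
Then $I$ is localized for $W\ge(1+\varepsilon)W_c$ and extended for $\varepsilon W_c\le W\le(1-\varepsilon)W_c$.
\end{corollary}

\begin{proof}
The second fraction in Eq.~\eqref{eq:Xi} is at least one, and its logarithmic derivative $d\ln/d\ln W$ is at most $\pi^2/(2\ln^2z)$. Thus $\Xi(e^2)>1$ and $d\ln\Xi/d\ln W\le-1/3$ for $W\ge e^2$. The root is unique and satisfies $W_c\ge8q$, and $\Xi$ stays away from one in both ranges.

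Either $W_c>\sqrt z$, or else $p\ge z/2$ and Eq.~\eqref{eq:Xi} gives $W_c/\ln W_c\ge(\ln^2z)/C$. Since $\gamma\le2+E_0+\pi q/W$, it follows that $\delta\to0$ for $W\ge\varepsilon W_c$.

Let $\Lambda_1$ refer to the clique and $\Lambda_2=(4+o(1))\ln W/W$ to a bond. By Eq.~\eqref{eq:lam}, $\lambda>\lambda_0$ if and only if $q\Lambda_2(\lambda_0+\Lambda_1)>\lambda_0(\lambda_0+\Lambda_2)$. Moreover $q\Lambda_2(1+\Lambda_1)=(1+o(1))\Xi$ for $W\ge\varepsilon W_c$. Indeed, $L_1\simeq\ln z$ if $W\le z\ln^2z$, and otherwise both $pL_1/W$ and $p\ln z/W$ are negligible. Taking $\lambda_0$ slightly below or above one gives the two claims.
\end{proof}

Solving Eq.~\eqref{eq:Xi} yields three regimes:
\begin{equation}\label{eq:reg}
W_c\simeq
\begin{cases}
\alpha\,z\ln z,\quad \alpha^3=4(1-x)(\alpha+2x)^2, & p/z\to x<1,\\[1mm]
(16\,q\,z^2)^{1/3}\ln z, & z/\ln^3z\ll q\ll z,\\[1mm]
(16/\pi^2)\,q\,\ln^2z\,\ln(q\ln^2z), & q\ll z/\ln^3z .
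\end{cases}
\end{equation}
The continuation of Eq.~\eqref{eq:PT} would give $4q\ln q$. For $q=z^b$ with $0<b<1$ this is too small by the diverging factor $(4/\pi^2)\ln^2z$. For a single bond per node, $W_c\simeq(32/\pi^2)\ln^2z\,\ln\ln z$.

\subsection{Implications for MBL}

Reference~\cite{PT} compares $W_c$ with the many-body scale $2h_c\sqrt z$, where $h_c$ is the critical field of a chain of $z$ spins. By Eq.~\eqref{eq:reg}, the graphs above attain this value when
\begin{equation}\label{eq:MBL}
z-p\simeq\frac{\pi^2h_c}{4}\,\frac{\sqrt z}{\ln^3z}.
\end{equation}
Loops alone, with uncorrelated disorder, can thus produce the $\sqrt z$ scaling. This requires a tuned geometry, since the same family also has thresholds far below and far above $\sqrt z$.

\section{Inverse Participation Ratio}

As in Ref.~\cite{PT}, the IPR at energy $E$ is $I_2=\lim_{\eta\to0}\eta\av{|G_o|^2}/\av{|\Imm G_o|}$. Define
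\begin{equation}\label{eq:I}
\mathcal I(a)=1-\frac1\pi\int_{-\infty}^{\infty}\frac{a^2\mathcal F(u)\,e^{-2u^2}}{u^2+a^2\mathcal F(u)^2}\,du,\qquad
\mathcal F(u)=u\operatorname{erf}u+\frac{e^{-u^2}}{\sqrt\pi}.
\end{equation}

\begin{theorem}\label{th:2}
For every $\varepsilon\in(0,1)$ there is $\delta_0>0$ such that $\delta\le\delta_0$ and $\lambda\le1-\varepsilon$ imply
\[
\big|I_2-\mathcal I(\max_\mu a_\mu)\big|\le\varepsilon\qquad\text{for almost every }E\in I .
\]
\end{theorem}

The function $\mathcal I$ is the IPR of a large isolated clique, which Ossipov~\cite{Oss} computed in a different integral form. The content of Theorem~\ref{th:2}, proved in Appendix~\ref{app:ipr}, is that the rest of the graph drops out at any fixed distance from the transition.

The function $\mathcal I$ decreases from $\mathcal I(0)=1$. Since $\mathcal F\ge1/\sqrt\pi$, it satisfies $\mathcal I(\infty)>1-1/\sqrt2$. At any fixed ratio $W/W_c>1$ we therefore find $I_2\to1$ on the regular Husimi tree. On the loop-rich graphs, $I_2\to1$ for $q\gg z/\ln^3z$ and $I_2\to\mathcal I(\infty)$ for $q\ll z/\ln^3z$. In particular, the IPR does not vanish at the point~\eqref{eq:MBL} where the threshold has the many-body scaling.

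\section{Conclusions}

A single criterion, Eqs.~\eqref{eq:Lam} and~\eqref{eq:lam}, locates the Anderson transition on trees of cliques. It changes the leading constant of the threshold on the regular Husimi tree and replaces the extrapolation to $p/z>1/2$ by the three laws of Eq.~\eqref{eq:reg}. Of the two differences between the Bethe lattice and MBL, large cliques can remove the first but not the second.

These results hold to leading order, and corrections may decay only logarithmically. They do not describe the window $|W/W_c-1|<\varepsilon$. In particular, we prove nothing about critical exponents, and our value of the IPR near threshold refers to taking $z\to\infty$ before $W\downarrow W_c$. It would be natural to extend the analysis to blocks such as hypercubes, whose hopping is not of rank one.

\appendix

\section{The cavity recursion equations}\label{app:cav}

Let $\psi$ be column $i$ of the resolvent of the branch of $i$, and let $\Phi_\mu=\psi_i+\sum_{l\in\mu}\psi_l$. Restricting the equation for $\psi$ to the branch of $l$ gives $\psi_l=G_l(\Phi_\mu-\psi_l)$, that is, $y_l\psi_l=\Phi_\mu$. Summing over $l$ gives $\Phi_\mu=\psi_i/(1-X_\mu)$. Hence
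\begin{equation}\label{eq:T}
\psi_l=T_l\psi_i,\qquad 1+\sigma_\mu=y_lT_l .
\end{equation}
The equation at node $i$ is now Eq.~\eqref{eq:cav}. On the branch of $l$, the vector $\psi$ is proportional to the corresponding column for that branch. The identity $|\Imm G_i|=\eta\|\psi\|^2$ shows that $M_i=\|\psi\|^2/|\psi_i|^2$, and Eq.~\eqref{eq:M} follows. The branches of distinct nodes $l$ below $i$ are independent, and $(\Sigma_l,M_l)$ does not depend on $\epsilon_l$.

Each $-\Sigma_i$ maps the upper half-plane to its closure. So for almost every $E$, all the limits $\Sigma_i(E+\ii0)$ almost surely exist and are finite. We call such $E$ \emph{regular}. Since the $\epsilon_l$ have densities, $y_l\ne0$ and $X_\mu\ne1$ almost surely. The boundary values then satisfy Eq.~\eqref{eq:cav}, with every $T_l$ finite and nonzero.

We use real solutions of Eq.~\eqref{eq:cav} in two settings:
\begin{itemize}
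\item[(F)] the ball of radius $n$ around $o$, at a real energy $E\in I$;
\item[(R)] the boundary values on the infinite graph, at a regular $E\in I$ where they are almost surely real.
\end{itemize}
In both, $y_l=c_l-\epsilon_l$ with $c_l=E+1-\Sigma_l$ independent of $\epsilon_l$.

We also need two results of Simon and Wolff~\cite{SW}. Let $H_0$ be self-adjoint and let $\varrho_\epsilon$ be the spectral measure of $|o\rangle$ for $H_0+\epsilon|o\rangle\langle o|$.
\begin{itemize}
\item[(S1)] For every Borel set $S$, $\int\varrho_\epsilon(S)\,d\epsilon$ is the Lebesgue measure of $S$.
\item[(S2)] If $\sup_{\eta>0}\|(E+\ii\eta-H_0)^{-1}|o\rangle\|<\infty$ for almost every $E\in I$, then $\varrho_\epsilon$ is pure point in $I$ for almost every $\epsilon$.
\end{itemize}
Because all nodes are equivalent, it suffices to determine the type of the spectral measure at $o$.

\section{Distribution of the real parts}\label{app:real}

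\begin{lemma}\label{le:1}
Let $c$ be real and independent of $\epsilon$, with $\Prob(|c|>x)\le W/x$ for $x\ge W$. Put $\kappa=\av{\min(1,|c|/W)}$, and let $f_n$ be the density of a sum of $n$ independent copies of $W/(c-\epsilon)$. For every $\varepsilon>0$ there are $K_0$ and $\kappa_0>0$ such that
\[
\Big|\frac{s^2+\pi^2n^2}{n}f_n(s)-1\Big|\le\varepsilon
\qquad\text{whenever}\qquad |s|+n\ge K_0,\quad \kappa\ln(n+1)\le\kappa_0 .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $v=(c-\epsilon)/W$. Then $\rho\le1$, and $\rho(v)\ge1-4\kappa$ for $|v|\le1/4$. We have $f_1(x)=\rho(1/x)/x^2$, and $g(x)=xf_1(x)$ satisfies $\|g\|_2\le1$ and $|g(x)|\le1/|x|$. Expanding the square of the sum gives the exact identity
\begin{equation}\label{eq:id}
s^2f_n(s)=n\av{\rho\Big(\frac1{s-S_{n-1}}\Big)}+n(n-1)\,(g*g*f_{n-2})(s),
\end{equation}
where $S_{n-1}$ has density $f_{n-1}$ and $f_0$ is a Dirac mass. The average on the right equals $1-O(\kappa)-O(\Prob(|s-S_{n-1}|<4))$.

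Suppose first that $n$ is bounded and $|s|\to\infty$. We have $\Prob(|S_n|>t)\le2n^2/t$, and $|g*g(s)|\le\min(1,C|s|^{-1/2})$ by the Cauchy--Schwarz inequality. Equation~\eqref{eq:id} then gives the claim.

It remains to treat $n\to\infty$ uniformly in $s$. Let $\varphi$ and $\hat g$ be the Fourier transforms of $f_1$ and $g$, and put $\ell=\ln(e/|\xi|)$. We claim that
\begin{align}
&|\varphi(\xi)|\le e^{-\min(1,|\xi|)/C},\qquad |\varphi(\xi)|\le C|\xi|^{-1/2},\label{eq:f1}\\
&|1-\varphi(\xi)|\le C|\xi|\ell,\qquad |\hat g(\xi)-\ii\pi\operatorname{sgn}\xi|\le C(|\xi|+\kappa\ell)\qquad(|\xi|\le1).\label{eq:f2}
\end{align}
For the first bound, use $f_1(x)\ge1/(2x^2)$ on $x\ge4$ and integrate $1-\cos(\xi x-\theta)$, with $\theta=\arg\varphi$, over whole periods starting at $x=4$. For the second, integration by parts at fixed $c$ gives the bound $C(1+|c|/W)^2/|\xi|$; cap it at one and average using the tail of $c$. The third follows from $|1-\varphi|\le\int\min(2,|\xi/v|)\rho(v)\,dv$.

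For the fourth, note that at fixed $c$ the transform $\hat g$ is the improper integral of $e^{\ii\xi/v}/v$ over $|v-c/W|\le1/2$. At $c=0$ it equals $2\ii\int_2^\infty\sin(\xi x)\,dx/x=\ii\pi\operatorname{sgn}\xi+O(\xi)$. For $|c|\le W/4$ it differs from this by $O(|c|/W)$. For any $c$ it is $O(\ell)$, because the oscillatory part $|v|<|\xi|$ is $O(1)$. Averaging over $c$ completes Eq.~\eqref{eq:f2}.

By Eq.~\eqref{eq:f1}, $\sup f_{n-1}\le C/n$ for large $n$, so the average in Eq.~\eqref{eq:id} is $1-O(\kappa+1/n)$. Fourier inversion gives
\[
n\sup|g*g*f_{n-2}+\pi^2f_n|\le n\int|\hat g^2+\pi^2\varphi^2|\,|\varphi|^{n-2}d\xi
\le C\Big[\frac{\ln n}n+\kappa\ln n+(\kappa\ln n)^2\Big].
\]
Here we used Eq.~\eqref{eq:f2} on $|\xi|\le1$. The region $|\xi|>1$ is exponentially small in $n$, by Eq.~\eqref{eq:f1} and $\hat g\in L^2$. Thus $[s^2+\pi^2n(n-1)]f_n(s)/n$ is as close to one as we wish.
\end{proof}

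In the original units, a sum of $n$ terms $1/y_l$ has the Cauchy density $a/[\pi(s^2+a^2)]$, with $a=\pi n/W$, up to a factor that tends to one as $W(|s|+a)\to\infty$ and $\kappa\ln(n+1)\to0$. When $\kappa\ln(n+1)\le1/C$, the factor is at most $2$ for $|s|+a\ge C/W$.

\begin{lemma}\label{le:2}
For small $\delta$, in both settings (F) and (R), every $c_l$ satisfies the tail hypothesis of Lemma~\ref{le:1} and has $\kappa L\le C\delta$. Moreover, if $\Sigma'$ is any partial sum of the $\sigma_\mu$ at a node, then
\begin{equation}\label{eq:tail}
\Prob(|\sigma_\mu|>x)\le\frac{C\min(1,a_\mu)}x\quad(x>0),\qquad
\Prob(|\Sigma'|>x)\le\frac{C\delta W}{x}\quad(x\ge W/32).
\end{equation}
\end{lemma}

\begin{proof}
We start with (F) and add to the energy at each node an independent Cauchy variable of width $\eta\in[0,1]$, which we include in $c_l$. We argue by induction from the leaves. Assume that Lemma~\ref{le:1} applies, with $\varepsilon=1$, to the nodes below $i$.

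If $X$ is Cauchy of width $a$, then $X/(1-X)$ is Cauchy with center and width at most $\min(1,a)$ in modulus. Lemma~\ref{le:1} bounds the density of $X_\mu$ by twice the Cauchy density, except possibly on $|X_\mu|<C/W$. There $|\sigma_\mu|\le C/W\le C\min(1,a_\mu)$. This proves the first bound in Eq.~\eqref{eq:tail}.

Hence $c_i$ and $\Sigma'$ are sums of independent terms $Z$ with $\Prob(|Z|>x)\le Cb_Z/x$, where $b_Z\ge1/W$ and $\sum b_Z\le2\gamma$. For $x\ge W/32$,
\[
\av{\min(|Z|,x)}\le Cb_Z\ln(xW),\qquad \av{\min(Z^2,x^2)}\le Cb_Zx .
\]
The first estimate gives $\kappa\le C\gamma\ln W/W$. Markov's inequality for the square of $\sum\min(|Z|,x)$ bounds the tail of the sum by
\[
C\gamma/x+C[\gamma\ln(xW)/x]^2\le C\delta W/x .
\]
The constants are absolute, so the induction closes for small $\delta$. The same computation covers the leaves, where no $\sigma_\mu$ is present.

For (R) we use Lloyd's observation~\cite{Lloyd}. On a finite ball, $e^{-\ii\theta\Sigma_l}$ with $\theta>0$ is bounded and analytic when the local energies lie in the upper half-plane. By Poisson's formula, its average over the added Cauchy variables equals its value at $E+\ii\eta$. Let $n\to\infty$ and then $\eta\to0$. The law of $c_l$ in (R) is then a weak limit of the laws just considered. The bounds on $\kappa$ and on the tail of $c_l$ pass to the limit, and one more step of the argument gives Eq.~\eqref{eq:tail}.
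\end{proof}

\begin{lemma}\label{le:3}
In both settings, for $l\in\mu$ and any fixed $b>0$,
\begin{equation}\label{eq:avD}
\frac{4p_\mu}W\av{\frac{\ln_+(bW|D_l|)}{|D_l|}}=(1+o(1))\Lambda_\mu,\qquad
\frac{p_\mu}W\av{\frac1{\max(|D_l|,1/W)}}\le\frac{C\Lambda_\mu}{L_\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\pi(p_\mu-1)/W$ and $R=\sqrt{1+a^2}$, so that $\ln(WR)=L_\mu+O(1)$. By Lemmas~\ref{le:1} and~\ref{le:2}, the density of $D_l$ is at most $Ca/R^2$ on $|D_l|\le R/2$, and equals $(1+o(1))a/(\pi R^2)$ on $|D_l|\le R/L_\mu$. (For $p_\mu=1$, $D_l=1$.) Split the first average into three regions.

The region $|D_l|\le R/L_\mu$ contributes
\[
(1+o(1))\frac{a}{\pi R^2}\ln^2\frac{bWR}{L_\mu}=(1+o(1))\frac{aL_\mu^2}{\pi R^2}.
\]
The region $R/L_\mu<|D_l|\le R/2$ contributes $O(aL_\mu\ln L_\mu/R^2)$, which is negligible in comparison. On $|D_l|>R/2$ the integrand is $O(L_\mu/R)$. If $a\ge L_\mu^{-1/2}$, this is also negligible, as is $L_\mu/R^2$. If $a<L_\mu^{-1/2}$, then $D_l\to1$ in probability and this region contributes $(1+o(1))L_\mu$.

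In both cases the total is $(1+o(1))(L_\mu+aL_\mu^2/\pi)/R^2$. Since $L/W\to0$, we may replace $a$ by $a_\mu$. The second average is at most $2/R+CaL_\mu/R^2\le C(1+aL_\mu)/R^2$, which gives the second bound.
\end{proof}

\section{The localized phase}\label{app:loc}

Introduce the weight $w(\Sigma)=\min(1,W/|\Sigma|)$. Averaging over the other cliques at $i$ and using Eq.~\eqref{eq:tail} gives
\begin{equation}\label{eq:w}
\av{w(\Sigma_i)\,\big|\,\sigma_\mu}\le\min\big(1,5W/|1+\sigma_\mu|\big).
\end{equation}
Indeed, if $|1+\sigma_\mu|>5W$, the left side is at most $2W/|\sigma_\mu|+\Prob(|\Sigma'|>|\sigma_\mu|/2)\le4W/|\sigma_\mu|$. By Eq.~\eqref{eq:T}, the product of $|T_l|$ and the right side of Eq.~\eqref{eq:w} is
\[
J=\frac1{\max\big(|D_ly_l-1|,\,|y_l|/(5W)\big)} .
\]

\begin{lemma}\label{le:4}
There is $\Lambda_\mu^+=(1+o(1))\Lambda_\mu$ such that, for every value of $\Sigma_l$, the average over $D_l$ and $\epsilon_l$ satisfies $p_\mu\av J\le\Lambda^+_\mu w(\Sigma_l)$.
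\end{lemma}

\begin{proof}
Suppose $|\Sigma_l|\le W$, so that $|y_l|\le2W$, and put $d=W|D_l|$. If $d\le1/4$, then $J\le2$. Otherwise $v=D_ly_l-1$ is uniform on an interval of length $d$, and $J\le1/\max(|v|,1/(10d))$. The average over $\epsilon_l$ is then at most $(2/d)[1+\ln_+(5d^2)]$. In either case it is at most $4(\ln_+d)/d+C/\max(d,1)$, and Lemma~\ref{le:3} gives the claim.

Suppose instead $|\Sigma_l|>W$. Then $|y_l|\ge|\Sigma_l|/3$, and
\[
J=\frac1{|y_l|\max\big(|D_l-1/y_l|,1/(5W)\big)}\le\frac C{|\Sigma_l|\max(|D_l|,1/W)} .
\]
Lemma~\ref{le:3} gives $p_\mu\av J\le C(\Lambda_\mu/L_\mu)w(\Sigma_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}(a)]
Work in setting (F). Put $N_i=M_i-1$ and $m_\nu=\av{\sqrt{N_i}\,w(\Sigma_i)}$ for a node of type $\nu$. Equation~\eqref{eq:M} and subadditivity of the square root give
\[
\sqrt{N_i}\le\sum_{\mu\ne\nu}\Big[\Big(\sum_{l\in\mu}T_l^2\Big)^{1/2}+\sum_{l\in\mu}|T_l|\sqrt{N_l}\Big].
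\]
By Eq.~\eqref{eq:w} and Lemma~\ref{le:4}, the moments at successive depths obey
\begin{equation}\label{eq:rec}
m_\nu'\le\sum_{\mu\ne\nu}(b_\mu+\Lambda_\mu^+m_\mu).
\end{equation}
Here $b_\mu\le\Lambda^+_\mu$ is the supremum over depths of $\av{(\sum_lT_l^2)^{1/2}\min(1,5W/|1+\sigma_\mu|)}$.

Let $\lambda^+\le1-\varepsilon/2$ be the root of Eq.~\eqref{eq:lam} for the $\Lambda_\mu^+$, and label the types so that $\Lambda_1^+$ is the largest. Starting from zero at the leaves, the iteration stays below its fixed point $(U-b_\nu)/(1+\Lambda^+_\nu)$, where
\[
U=\frac1{1-\Theta}\sum_\mu\frac{b_\mu}{1+\Lambda^+_\mu},\qquad \Theta=\sum_\mu\frac{\Lambda_\mu^+}{1+\Lambda_\mu^+}.
\]
Subtracting $\Theta$ from Eq.~\eqref{eq:lam} gives $1-\Theta\ge(1-\lambda^+)/(1+\Lambda_1^+)$. In particular $\Theta<1$, and therefore
\begin{equation}\label{eq:mom}
\sum_{\mu\ne1}\frac{\Lambda^+_\mu}{1+\Lambda^+_\mu}<\frac1{1+\Lambda_1^+},\qquad
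U\le\frac{2(1+b_1)}{\varepsilon},\qquad m_\nu\le\frac{U}{1+\Lambda_\nu^+}.
\end{equation}
The moment at the root is at most $U$.

By Eq.~\eqref{eq:tail}, $M_o$ is therefore tight as $n\to\infty$. So is $G_o$, since $\Prob(|G_o|>t)\le2/(Wt)$. Hence $B_n=G_o^2M_o=\|(E-H_n)^{-1}|o\rangle\|^2$ is tight, where $H_n$ is the restriction of $H$ to the ball. For every $\eta>0$, the spectral theorem and strong resolvent convergence give
\[
\|(E+\ii\eta-H)^{-1}|o\rangle\|^2\le\liminf_nB_n .
\]
The right side is almost surely finite by Fatou's lemma. Fubini's theorem and (S2) complete the proof.
\end{proof}

\section{The linear stability analysis}\label{app:deloc}

We prove Theorem~\ref{th:1}(b). The zero--one law and the comparison of $\Imm y$ with its own quantile are ideas from Ref.~\cite{AW}. We replace the large-deviation argument used there by a one-step inequality for tail probabilities, in the spirit of the theory of the smoothing transformation~\cite{DL}.

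\emph{Step 1: a zero--one law.} Suppose numbers $\pi_\nu\in[0,1]$ satisfy $\pi_\nu\le\prod_{\mu\ne\nu}\pi_\mu^{p_\mu}$ for all $\nu$. Then they are all $0$ or all $1$. Indeed, if one vanishes, so do the others. Otherwise, taking logarithms and summing over $\nu$ gives $\sum_\mu(kp_\mu-1)\ln(1/\pi_\mu)\le0$. Since $z\ge3$, some $\mu$ has $kp_\mu\ge2$, so this $\pi_\mu$ equals $1$. Its own inequality then forces the others to equal $1$.

Fix a regular $E\in I$. The imaginary parts $h_i=\Imm y_i$ obey $h_i=\eta+\sum|T_l|^2h_l$. Applying the zero--one law to $\Prob(h_i(E+\ii0)=0)$ shows that the boundary values are either all almost surely real or all almost surely nonreal. We assume that they are real and derive a contradiction.

\emph{Step 2: a solution of the linearized equations.} Let $u_\eta>0$ be a median of $h_i(E+\ii\eta)$ for type $1$. Choose a sequence $\eta\to0$ along which $\eta/u_\eta\to\eta_0\in[0,\infty]$ and, for each type, the law of $(\Sigma_i,h_i/u_\eta)$ converges on $\mathbb C\times[0,\infty]$. Call the limit $(\Sigma_i,\hat h_i)$. Its first component has the law of setting (R).

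The limiting $T_l$ are almost surely finite and nonzero, so the recursion passes to the limit. It gives Eq.~\eqref{eq:cav} jointly in law with
\[
\hat h_i=\eta_0+\sum_{\mu\ne\nu}\sum_{l\in\mu}T_l^2\hat h_l .
\]
Step 1 applies to both $\Prob(\hat h_i<\infty)$ and $\Prob(\hat h_i=0)$. For type $1$, the events $\hat h_i\le1$ and $\hat h_i\ge1$ each have probability at least $1/2$. Hence $0<\hat h_i<\infty$ almost surely for every type.

\emph{Step 3: a tail inequality.} For a node of type $\nu$, set
\[
F_\nu(x)=\Prob\big(\hat h_i>e^{2x},\ |\Sigma_i|\le W/8\big).
\]
This function is nonincreasing, tends to zero as $x\to\infty$, and is not identically zero. Fix a large cutoff $B$. For $l\in\mu\ne\nu$, let $A_l$ be the event
\[
|\Sigma_l|\le\frac W8,\qquad |\Sigma_i-\sigma_\mu|\le\frac W{32},\qquad |D_l|\le B,\qquad
\big|\ln|T_l|\big|\le\ln\frac{W|D_l|}{32},\qquad T_l^2\hat h_l>e^{2x}.
\]
We have $1+\sigma_\mu=(1+T_l)/D_l$ and $y_l=(1+1/T_l)/D_l$, and on $A_l$ both are at most $W/16$ in modulus. Thus $A_l$ implies the event defining $F_\nu(x)$. Moreover, the allowed values of $y_l$ lie where its conditional density is exactly $1/W$.

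Substitute $D_ly_l-1=\pm e^{-s}$ and use Eq.~\eqref{eq:tail} for the independent variable $\Sigma_i-\sigma_\mu$. This gives
\begin{equation}\label{eq:A}
p_\mu\Prob(A_l)=(1-o(1))\int K_\mu(s)e^{-s}F_\mu(x-s)\,ds,\qquad
K_\mu(s)=\frac{2p_\mu}W\av{\frac{\mathbf 1\{32e^{|s|}/W\le|D_l|\le B\}}{|D_l|}} .
\end{equation}
The kernel $K_\mu$ is even, positive on $[1,2]$, and supported in $|s|\le s_0=\ln(WB/32)$. By Lemma~\ref{le:3}, $B$ can be chosen so that $\int K_\mu\ge(1-o(1))\Lambda_\mu$ for all $\mu$.

Now hold all parameters fixed and let $x\to\infty$. The event $A_l$ implies $|\Sigma_l|\le W/8$ and $\hat h_l>e^{2(x-s_0)}$, and these conditions are independent for different $l$. Hence
\[
\sum_{l\ne l'}\Prob(A_l\cap A_{l'})\le\Big[\sum_{\mu\ne\nu}p_\mu F_\mu(x-s_0)\Big]^2 .
\]
A single event $A_l$ gives $F_\nu(x)\ge c'F_\mu(x-1)$ for $\mu\ne\nu$, with $c'>0$ independent of $x$. Iterating this an odd number of times shows that $F_\nu>0$ everywhere and that $F_\mu(x-s_0)/F_\nu(x)$ is bounded. The pair terms are therefore at most a constant times $F_\nu(x)^2$, which is negligible compared with $F_\nu(x)$.

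By the Bonferroni inequality and Eq.~\eqref{eq:A}, the functions $g_\nu(x)=e^xF_\nu(x)$ satisfy
\begin{equation}\label{eq:sup}
g_\nu(x)\ge(1-o(1))\sum_{\mu\ne\nu}(K_\mu*g_\mu)(x)\qquad\text{for all sufficiently large }x .
\end{equation}

\emph{Step 4: the contradiction.} Let $\chi(x)=\cos[\theta(x-x_1)]$ for $|x-x_1|\le\pi/(2\theta)$, and $\chi=0$ elsewhere. Take $\theta s_0\le\delta$, and take $x_1$ so large that Eq.~\eqref{eq:sup} holds on the support of $\chi$. Within distance $s_0$ of this support, $\chi$ is at least the untruncated cosine. Since $K_\mu$ is even, it follows that $K_\mu*\chi\ge\cos(\theta s_0)\big(\int K_\mu\big)\chi$ everywhere.

Integrating Eq.~\eqref{eq:sup} against $\chi$, the positive numbers $v_\nu=\int g_\nu\chi$ obey $v\ge(1-o(1))\mathcal Mv$. This forces $\lambda\le1+o(1)$, contradicting $\lambda\ge1+\varepsilon$.

Consequently, almost surely, $\Sigma_o(E+\ii0)$ is finite and nonreal for almost every $E\in I$. The absolutely continuous density $|\Imm G_o|/\pi$ is then positive almost everywhere in $I$. The singular part of the spectral measure is carried by energies where $|G_o|\to\infty$, and hence by the exceptional null set for $\Sigma_o$. That set does not depend on $\epsilon_o$, so it has zero spectral measure almost surely by (S1). \qed

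\section{Computation of the inverse participation ratio}\label{app:ipr}

We prove Theorem~\ref{th:2} at a regular energy. By Appendix~\ref{app:loc}, $(E+\ii\eta-H)^{-1}|o\rangle$ is bounded, so by the spectral theorem it converges in norm as $\eta\to0$. We are thus in setting (R), and $M_o$ converges to the sum over nodes of the squared products of the $T_l$. Truncating this sum in depth and repeating Eq.~\eqref{eq:rec} shows that Eq.~\eqref{eq:mom} also holds in (R).

We have $\eta|G_o|^2=|\Imm G_o|/M_o$. Integrating over $\epsilon_o$ and using dominated convergence gives the known representation~\cite{RT,PT}
\[
I_2=\av{M_o^{-1}\,\big|\,|E-\Sigma_o|<W/2}=\av{M_o^{-1}}+o(1),\qquad
M_o=1+\sum_\mu\frac1{(1-X_\mu)^2}\sum_{l\in\mu}\frac{1+N_l}{y_l^2}.
\]
It suffices to consider sequences with $\delta\to0$ and $a_1\to a\in[0,\infty]$, where type $1$ has the largest $\Lambda_\mu^+$. For $Z_l=1$, $N_l$ or $1+N_l$, and any $r>0$,
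\begin{equation}\label{eq:small}
\av{\min\Big(1,\frac1{r^2}\sum_{l\in\mu}\frac{Z_l}{y_l^2}\Big)}\le\frac{Ca_\mu}r\av{\sqrt{Z_l}\,w(\Sigma_l)} .
\end{equation}
To see this, treat each $l$ separately. If $|\Sigma_l|\le W$, integrate over $y_l$ with density at most $1/W$. Otherwise use $\min(1,x^2)\le|x|$ and $|y_l|\ge|\Sigma_l|/3$.

\emph{The types $\mu\ne1$.} Equation~\eqref{eq:mom} implies $\Lambda_\mu^+<1$, and Eq.~\eqref{eq:Lam} then gives $a_\mu\le C\Lambda_\mu/\ln W$. Using Eq.~\eqref{eq:mom} again, with $b_1\le\Lambda_1^+$,
\[
\sum_{\mu\ne1}a_\mu(1+m_\mu)\le\frac{C}{\varepsilon\ln W}.
\]
By Eqs.~\eqref{eq:tail} and~\eqref{eq:small}, the total contribution of these types to $M_o$ tends to zero in probability. If $a=0$, the same holds for type $1$, because $m_1\le C/\varepsilon$. Then $I_2\to1=\mathcal I(0)$.

\emph{Type $1$ when $a>0$.} In this paragraph $C$ may depend on a lower bound for $a_1$. Now $\Lambda_1\ge L_1^2/C$, and we claim that $b_1\le CL_1$. Put $Q=\sum_{l\in1}y_l^{-2}$ and $\Omega(X)=1/\max(|1-X|,1/(5W))$, so that $b_1=\av{\sqrt Q\,\Omega(X_1)}$. We have
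\[
\sqrt Q\le a_1+\sum_l\min\big(|y_l|^{-1},\,y_l^{-2}/a_1\big).
\]
By Lemma~\ref{le:1}, the density of $X_1-1/y_l$ is at most $Ca_1/(s^2+a_1^2)$ for all $s$. At fixed $x=1/y_l$, split the average according to whether $|1-X_1|$ exceeds $(a_1+|x|)/4$. This gives $\av{\Omega(X_1)\,|\,x}\le CL_1/(a_1+|x|)$. Since $x$ has density at most $1/(Wx^2)$,
\[
b_1\le CL_1+Ca_1L_1\int\frac{\min(|x|,x^2/a_1)}{x^2(a_1+|x|)}\,dx\le CL_1 .
\]
Equation~\eqref{eq:mom} now gives $m_1\le C/(\varepsilon L_1)\to0$. By Eq.~\eqref{eq:small} with $r=a_1$, the sum $a_1^{-2}\sum_lN_l/y_l^2$ tends to zero in probability.

\emph{The isolated clique.} It remains to find the limit law of $(X_1/a_1,Q/a_1^2)$. The density $\rho$ of $y_l/W$ differs from the uniform density on $[-1/2,1/2]$ by at most $4\kappa$ on $|v|\le1/4$, and by at most $2\kappa$ in $L^1$. Replacing it by the uniform density changes the one-node Fourier--Laplace transform by $O(\kappa\ln p_1/p_1)=o(1/p_1)$. The limit $(X,Q')$ therefore satisfies $\av{e^{\ii\xi X-\theta Q'}}=e^{-\Psi}$, where
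\[
\Psi=\frac1\pi\int\frac{1-e^{-\theta x^2}\cos\xi x}{x^2}\,dx=2\sqrt\theta\,\mathcal F(u),\qquad
\partial_\theta\Psi=\frac{e^{-u^2}}{\sqrt{\pi\theta}},\qquad u=\frac\xi{2\sqrt\theta}.
\]
In particular $X$ is Cauchy and has no atoms, so $M_o\to1+Q'/(a^{-1}-X)^2$ in law. Using $e^{-\theta d^2}=\pi^{-1/2}\int e^{-u^2+2\ii\sqrt\theta ud}\,du$, we obtain
\begin{align*}
1-\lim I_2&=\int_0^\infty\av{Q'e^{-\theta Q'-\theta(a^{-1}-X)^2}}d\theta
=\frac1\pi\int du\,e^{-2u^2}\int_0^\infty\frac{d\theta}{\sqrt\theta}\cos\Big(\frac{2\sqrt\theta\,u}a\Big)e^{-2\sqrt\theta\mathcal F(u)}\\
&=\frac1\pi\int\frac{\mathcal F(u)\,e^{-2u^2}}{\mathcal F(u)^2+u^2/a^2}\,du .
\end{align*}
This is Eq.~\eqref{eq:I}. Since $a_\mu\to0$ for $\mu\ne1$, we also have $\max_\mu a_\mu\to a$. \qed

\end{document}
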